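\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ex}{\mathrm{ex}}

\title{A Short Proof for the Maximum Number of\\ Almost Similar Triangles in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(n,T,\eps)$ be the largest number of triangles spanned by $n$ points in the plane whose angles are within $\eps$ of those of a triangle $T$. Balogh, Clemen and Lidick\'y used flag algebras to show that for almost every $T$ there is an $\eps>0$ with $h(n,T,\eps)=(1+o(1))n^3/24$. We give a short elementary proof, based on a determinant taken modulo $3$ and on Mantel's theorem. The argument also shows that, for almost every $T$, the balanced iterated construction is optimal for every $n$.
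\end{abstract}

\medskip
\noindent\textbf{Keywords:} similar triangles, extremal hypergraphs, iterated blow-ups.

\noindent 2020 Mathematics Subject Classification: 52C45, 05D05, 05C65

\section{Introduction}

Two triangles are \emph{$\eps$-similar} if, when the angles of each are listed in increasing order, corresponding angles differ by less than $\eps$. Write $h(n,T,\eps)$ for the largest number of triangles $\eps$-similar to $T$ that $n$ points in the plane can span. B\'ar\'any and F\"uredi~\cite{BF} introduced this function, following work of Conway, Croft, Erd\H{o}s and Guy~\cite{CCEG}, and gave the following construction. Take three point sets, shrink them, and put one next to each vertex of $T$. Every triple meeting all three sets is then $\eps$-similar to $T$, while the triangles inside each set keep their shapes. Hence $h(n,T,\eps)\ge h(n)$ for all $T$ and $\eps>0$, where $h(0)=h(1)=h(2)=0$ and
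\[
h(n):=\max\{abc+h(a)+h(b)+h(c):\ a+b+c=n,\ a,b,c\ge 1\}\qquad (n\ge 3).
\]

B\'ar\'any and F\"uredi proved that this bound is tight when $T$ is equilateral and $\eps<1^\circ$, and that it is far from tight for right triangles. They also considered typical shapes. Let
\[
S:=\{(\alpha,\beta,\gamma):\ \alpha,\beta,\gamma>0,\ \alpha+\beta+\gamma=\pi\}
\]
be the space of shapes; ``almost every'' refers to $2$-dimensional Lebesgue measure on $S$. For almost every $T$ and small $\eps$ they obtained $h(n,T,\eps)\le(0.25072+o(1))\binom n3$. The sharp constant was found by Balogh, Clemen and Lidick\'y.

\begin{theo}[Balogh, Clemen, Lidick\'y~\cite{BCL}]\label{thm:asymp}
For almost every triangle $T$, some $\eps=\eps(T)>0$ satisfies
\[
h(n,T,\eps)=\frac14\binom n3(1+o(1)).
\]
Moreover, $h(n,T,\eps)=(n^3-n)/24$ whenever $n$ is a power of $3$.
\end{theo}

Their proof combines a computer check of forbidden hypergraphs, a flag algebra calculation and a cleaning argument. Balogh and Luo~\cite{BL} later proved the asymptotic formula without a computer, by determining the Tur\'an density of a long tight cycle minus one edge. That proof passes through tournaments, a removal lemma, a stability theorem and another cleaning argument. Their Tur\'an result was extended to short cycles by Lidick\'y, Mattes and Pfender~\cite{LMP} and by Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP}, in both cases with flag algebras.

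We give a direct proof of Theorem~\ref{thm:asymp} in which the only extremal result used is Mantel's theorem. It also yields the exact value.

\begin{theo}\label{thm:exact}
For every $T$ in an open subset of $S$ of full measure, there is an $\eps=\eps(T)>0$ such that $h(n,T,\eps)=h(n)$ for all $n$. Furthermore, for all $n$,
\begin{equation}\label{eq:rec}
h(n,T,\eps)=abc+h(a,T,\eps)+h(b,T,\eps)+h(c,T,\eps),
\end{equation}
where $a+b+c=n$ and any two of $a,b,c$ differ by at most one.
\end{theo}

In~\cite{BCL}, the recursion~\eqref{eq:rec} was proved for sufficiently large $n$.

Our starting point is that the top layer of the construction is the solution of a linear system: three elements of $\F$ sum to zero exactly when they are all equal or all different. So we look for a non-constant map from the points to $\F$ that sums to zero on each triangle $\eps$-similar to $T$. For point sets of bounded size, a determinant shows that such a map exists. If every point lies in many of the triangles, then the values at two suitable points force all other values in a bounded number of rounds. Any conflict would therefore already occur in a set of bounded size.

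Several ingredients come from earlier work. The reduction to forbidden hypergraphs, and the idea of showing that an algebraic condition on $T$ is non-trivial by testing one shape, are due to B\'ar\'any and F\"uredi~\cite{BF}. A precursor of our reduction modulo $3$ is the three-coloring of the triangular lattice that Balogh and Luo~\cite{BL} use to exclude tight cycles minus an edge. Growing the partition from the three neighborhoods of one edge is the strategy of~\cite{BCL}, and we find this edge by a standard averaging argument, as in de Caen~\cite{dC}.

Section~\ref{sec:prep} fixes notation and describes the forbidden hypergraphs. Section~\ref{sec:proof} finds the top layer and deduces both theorems. Section~\ref{sec:remarks} contains some remarks and a question.

\section{Preparation}\label{sec:prep}

\subsection{Terminology and Notation}

Let $G$ be a $3$-uniform hypergraph, or \emph{$3$-graph}, with $e(G)$ edges. For distinct vertices $x,y$ put $N(x,y):=\{v: xyv\in E(G)\}$. The \emph{linkgraph} $L(v)$ of a vertex $v$ consists of the pairs $ab$ with $abv\in E(G)$, and its number of edges $|L(v)|$ is the \emph{degree} of $v$. For a family $\mathcal H$ of $3$-graphs, $G$ is \emph{$\mathcal H$-free} if it contains no copy of a member of $\mathcal H$, and $\ex(n,\mathcal H)$ is the largest number of edges of an $\mathcal H$-free $3$-graph on $n$ vertices.

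We identify the plane with $\mathbb C$. For a finite set $P\subseteq\mathbb C$, the edges of the $3$-graph $G(P,T,\eps)$ on $P$ are the triples that form a triangle $\eps$-similar to $T$.

Let $s(n)$ be the count given by the balanced version of the construction. That is, $s(0)=s(1)=s(2)=0$ and
\begin{equation}\label{eq:s}
s(n)=abc+s(a)+s(b)+s(c),\qquad
(a,b,c)=\left(\left\lfloor \tfrac n3\right\rfloor,\left\lfloor \tfrac {n+1}3\right\rfloor,\left\lfloor \tfrac {n+2}3\right\rfloor\right).
\end{equation}
This identity also holds for $n\le 2$. Clearly $s(n)\le h(n)$.

\subsection{Forbidden subgraphs}

\begin{defn}
A \emph{zero-sum coloring} of a $3$-graph $H$ is a map $\phi:V(H)\to\F$ such that $\phi(a)+\phi(b)+\phi(c)=0$ for every edge $abc$. We call $H$ \emph{rigid} if it has at least two vertices and all of its zero-sum colorings are constant. Fix $k:=2^{30}$, and let $\cR$ be the family of rigid $3$-graphs on at most $k$ vertices.
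\end{defn}

For example, $K_4^-=\{123,124,134\}$ is rigid: comparing its edges gives $\phi(2)=\phi(3)=\phi(4)$, and then $\phi(1)=-2\phi(2)=\phi(2)$. Consequently, all linkgraphs of an $\cR$-free $3$-graph are triangle-free.

\begin{lemma}\label{lem:forbidden}
For every $T$ in an open subset of $S$ of full measure, there is an $\eps>0$ such that $G(P,T,\eps)$ is $\cR$-free for every finite $P\subseteq\mathbb C$.
\end{lemma}

\begin{proof}
For $T=(\alpha,\beta,\gamma)$ let $z_T:=e^{i\alpha}\sin\beta/\sin\gamma$, so that the triangle $0,1,z_T$ has angles $\alpha,\beta,\gamma$. The map $T\mapsto z_T$ is a diffeomorphism from $S$ onto the open upper half-plane.

Let $\cM$ be the finite set of square matrices $M(z)$ of order less than $k$ whose entries are among the expressions
\[
0,\quad 1,\quad z-1,\quad -z,\quad \bar z-1,\quad -\bar z,
\]
and for which the integer $\det M(2)$ is not divisible by $3$. Call $T$ \emph{generic} if $M(z_T)$ is invertible for every $M\in\cM$. The product $\prod_{M\in\cM}|\det M(z)|^2$ is a real polynomial in $\operatorname{Re}z$ and $\operatorname{Im}z$, and it does not vanish at $z=2$. Its zero set is therefore closed and has measure zero. Hence the generic shapes form an open set of full measure.

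Fix a generic $T$. Choose $\eta>0$ such that each matrix $M(z_T)$ with $M\in\cM$ stays invertible when every entry is changed by less than $\eta$. If a triangle $pqr$ has angles $T'=(\alpha',\beta',\gamma')$ at $p,q,r$, then $\zeta:=(r-p)/(q-p)$ equals $z_{T'}$ or $\overline{z_{T'}}$. By continuity, there is thus an $\eps>0$ such that the vertices of any triangle $\eps$-similar to $T$ can be named $p,q,r$ so that
\begin{equation}\label{eq:linear}
(\zeta-1)p-\zeta q+r=0,\qquad\text{where }|\zeta-z_T|<\eta\ \text{ or }\ |\zeta-\overline{z_T}|<\eta.
\end{equation}

Suppose that $G(P,T,\eps)$ contains some $H\in\cR$, on the points $p_1,\dots,p_m$. After a translation, $p_m=0$. Let $B$ be the edge-vertex incidence matrix of $H$ over $\F$, with the column of $p_m$ deleted. A vector in the kernel of $B$, extended by the value $0$ at $p_m$, is a zero-sum coloring of $H$, so it is zero. Hence some $m-1$ rows of $B$ form an invertible matrix $B'$.

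Write down~\eqref{eq:linear} for each of the corresponding $m-1$ edges, omitting the terms with $p_m=0$. This gives a square complex matrix $M'$ with
\[
M'(p_1,\dots,p_{m-1})^{\mathsf T}=0.
\]
In each row, replace $\zeta$ by $z$ or by $\bar z$, according to the alternative that holds in~\eqref{eq:linear}, and call the result $M(z)$. At $z=2$ the three coefficients in~\eqref{eq:linear} become
\[
(1,-2,1)\equiv(1,1,1)\pmod 3.
\]
So $M(2)$ reduces to $B'$ modulo $3$, and $M\in\cM$. The entries of $M'$ differ from those of $M(z_T)$ by less than $\eta$, so $M'$ is invertible. Then $p_1=0=p_m$, which is impossible since $m\ge2$.
\end{proof}

For $T$ and $\eps$ as in Lemma~\ref{lem:forbidden}, and for all $n$, we now have
\begin{equation}\label{eq:chain}
s(n)\le h(n)\le h(n,T,\eps)\le \ex(n,\cR).
\end{equation}

\section{Proofs of Theorems~\ref{thm:asymp} and~\ref{thm:exact}}\label{sec:proof}

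It remains to bound $\ex(n,\cR)$. We will use Mantel's theorem~\cite{Mantel}: a triangle-free graph on $m$ vertices has at most $m^2/4$ edges.

\subsection{The top layer}

\begin{lemma}\label{lem:top}
Let $G$ be an $\cR$-free $3$-graph on $n\ge2$ vertices with $|L(v)|\ge0.124n^2$ for every vertex $v$. Then $G$ has a non-constant zero-sum coloring.
\end{lemma}

\begin{proof}
Write $V:=V(G)$. By the Cauchy--Schwarz inequality,
\[
\sum_{xyw\in E(G)}\bigl(|N(x,y)|+|N(x,w)|+|N(y,w)|\bigr)
=\sum_{xy\in\binom V2}|N(x,y)|^2\ge\frac{(3e(G))^2}{n^2/2}.
\]
Since $3e(G)\ge0.124n^3$, we can fix an edge $xyw$ with
\[
|N(x,y)|+|N(x,w)|+|N(y,w)|\ge\frac{18e(G)}{n^2}\ge0.74n.
\]
These three sets are pairwise disjoint, because $G$ contains no $K_4^-$. Define
\[
U_0:=\{x,y\},\qquad
U_{t+1}:=U_t\cup\{v\in V:\ abv\in E(G)\text{ for some }a,b\in U_t\}.
\]
Then $w\in U_1$, so $U_2$ contains all three sets, and $|U_2|\ge0.74n$.

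\begin{claim}\label{cl:spread}
$U_{28}=V$.
\end{claim}

\begin{proof}
Let $t\ge2$, and suppose that $K:=V\setminus U_{t+1}$ is non-empty. Put $R:=U_{t+1}\setminus U_t$, so that $U_t$, $R$ and $K$ partition $V$. We count the pairs $(v,e)$ with $e\in E(G)$ and $v\in e\cap K$. By the definition of $U_{t+1}$, an edge meeting $K$ has at most one vertex in $U_t$. This leaves three kinds of edges.
\begin{itemize}
\item Edges meeting $R$ give at most $|K||R|n$ pairs.
\item Edges with one vertex in $U_t$ and two in $K$ give at most $2|U_t|\cdot|K|^2/4$ pairs, by Mantel's theorem applied to $L(u)[K]$ for each $u\in U_t$.
\item Edges inside $K$ give at most $|K|\cdot|K|^2/4$ pairs, by Mantel's theorem applied to $L(v)[K]$ for each $v\in K$.
\end{itemize}
The total is at least $0.124n^2|K|$. Dividing by $|K|$, and using $|U_t|\le n-|K|$ and $|K|\le0.26n$, we get
\[
0.124n^2\le|R|n+\frac{|K|(2n-|K|)}4\le|R|n+\frac{0.26\cdot1.74}{4}\,n^2=|R|n+0.1131n^2.
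\]
Thus $|U_{t+1}|\ge|U_t|+0.01n$. If $U_{28}\ne V$, this applies to $t=2,\dots,27$ and gives $|U_{28}|\ge0.74n+0.26n=n$, a contradiction.
\end{proof}

For each $t\ge0$ and each $v\in U_{t+1}\setminus U_t$, fix two \emph{parents} $a,b\in U_t$ with $abv\in E(G)$. By Claim~\ref{cl:spread}, the rules
\[
\phi(x):=0,\qquad\phi(y):=1,\qquad\phi(v):=-\phi(a)-\phi(b)\quad\text{if $v$ has parents $a,b$}
\]
define a non-constant map $\phi:V\to\F$. We show that $\phi$ sums to zero on any given edge $e$.

Let $W$ be the smallest set that contains $e\cup\{x,y\}$ and is closed under taking parents. By induction on $t$, a vertex of $U_t$ and its ancestors account for at most $2^t-1$ vertices outside $\{x,y\}$. Hence $|W|\le2+3(2^{28}-1)\le k$. As $G$ is $\cR$-free, $G[W]$ has a non-constant zero-sum coloring $\psi$. Subtracting a constant preserves both properties, so we may assume $\psi(x)=0$.

If $v\in W$ has parents $a,b$, then $abv$ is an edge of $G[W]$, so $\psi(v)=-\psi(a)-\psi(b)$. Thus $\psi$ obeys the same recursion as $\phi$, and induction on $t$ gives
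\[
\psi(v)=\psi(y)\,\phi(v)\qquad\text{for all }v\in W.
\]
Since $\psi$ is non-constant, $\psi(y)\neq0$. Since $\psi$ sums to zero on $e$, so does $\phi$.
\end{proof}

\subsection{The asymptotic result}

Both theorems follow from one induction.

\begin{lemma}\label{lem:induction}
Let $g$ be a real function on the non-negative integers with $g(0)=g(1)=0$ and
\begin{enumerate}
\item[\textup{(i)}] $abc+g(a)+g(b)+g(c)\le g(a+b+c)$ for all $a,b,c\ge0$,
\item[\textup{(ii)}] $g(n)-g(n-1)\ge n(n-2)/8$ for all $n\ge1$.
\end{enumerate}
Then $\ex(n,\cR)\le g(n)$ for all $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the cases $n\le1$ being trivial. Let $G$ be an $\cR$-free $3$-graph on $n\ge2$ vertices.

Suppose that $G$ has a non-constant zero-sum coloring, with classes of sizes $a,b,c<n$. Every edge lies inside one class or meets all three. Therefore $e(G)\le abc+g(a)+g(b)+g(c)\le g(n)$.

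Otherwise $G$ is rigid, and so $n>k>250$. By Lemma~\ref{lem:top}, some vertex has degree less than $0.124n^2\le n(n-2)/8$. Deleting it shows that $e(G)\le g(n-1)+n(n-2)/8\le g(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Let $g(n):=(n^3-n)/24$. Then $g(n)-g(n-1)=n(n-1)/8$, and by the AM--GM inequality, as in~\cite{BF},
\[
g(a+b+c)-g(a)-g(b)-g(c)=\frac{(a+b)(b+c)(c+a)}8\ge abc.
\]
So Lemma~\ref{lem:induction} applies to $g$. On the other hand, the $i$-th step of the recursion~\eqref{eq:s} splits each of $3^{i-1}$ groups into three parts of size at least $\lfloor n/3^i\rfloor$. For $T$ and $\eps$ as in Lemma~\ref{lem:forbidden}, we conclude from~\eqref{eq:chain} that
\[
\sum_{i\ge1}3^{i-1}\left\lfloor\frac n{3^i}\right\rfloor^3\le h(n,T,\eps)\le\frac{n^3-n}{24}.
\]
The left side is $(1+o(1))n^3/24$, because $\sum_{i\ge1}3^{i-1}/27^i=1/24$. For $n=3^\ell$ it equals $\frac{n^3}3\sum_{i=1}^{\ell}9^{-i}=(n^3-n)/24$.
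\end{proof}

\subsection{The exact result}

To get the exact value we apply Lemma~\ref{lem:induction} to $s$ itself. This needs only some arithmetic with the recursion~\eqref{eq:s}, which we include for completeness.

\begin{lemma}\label{lem:s}
The function $s$ satisfies conditions \textup{(i)} and \textup{(ii)} of Lemma~\ref{lem:induction}.
\end{lemma}

\begin{proof}
Put $D(m):=s(m+1)-s(m)$ and $\Delta(m):=D(m+1)-D(m)$. By~\eqref{eq:s}, for all $q\ge0$,
\[
D(3q)=q^2+D(q),\quad D(3q+1)=q(q+1)+D(q),\quad D(3q+2)=(q+1)^2+D(q).
\]
For $m\ge2$ and $q=\lfloor m/3\rfloor$, each of the three formulas gives $8(D(m)-D(q))\ge m^2-q^2$. Since $D(0)=D(1)=0$, induction yields $8D(m)\ge m^2-1$ for all $m\ge0$. This is (ii).

The same formulas give $\Delta(3q)=q$, $\Delta(3q+1)=q+1$ and $\Delta(3q+2)=\Delta(q)$. By induction,
\begin{equation}\label{eq:second}
\Delta(m)\le\left\lfloor\frac{m+2}3\right\rfloor\qquad\text{for all }m\ge0.
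\end{equation}

We prove (i) by induction on $n=a+b+c$. Write $f(a,b,c):=abc+s(a)+s(b)+s(c)$. Among the triples of non-negative integers with sum $n$ that maximize $f$, choose one with $a^2+b^2+c^2$ minimal, and order it so that $a\le b\le c$. If $b=0$ or $c\le a+1$, then $f(a,b,c)=s(n)$ and we are done. So assume that $b\ge1$ and $c\ge a+2$.

\medskip
\noindent\textbf{Case 1:} $b\ge\lfloor c/3\rfloor$.

\noindent By~\eqref{eq:second}, $\Delta(m)\le b$ for all $m\le c-2$. Hence
\[
f(a+1,b,c-1)-f(a,b,c)=b(c-a-1)-\sum_{m=a}^{c-2}\Delta(m)\ge0.
\]
The new triple has a smaller sum of squares, contrary to our choice.

\medskip
\noindent\textbf{Case 2:} $b<\lfloor c/3\rfloor$.

\noindent Split $c=c_1+c_2+c_3$ as in~\eqref{eq:s}, so that $s(c)=f(c_1,c_2,c_3)$ and each $c_i>b$. The induction hypothesis gives $s(a+b+c_3)\ge f(a,b,c_3)$. Therefore
\begin{align*}
f(c_1,c_2,a+b+c_3)-f(a,b,c)&\ge c_1c_2(a+b)-ab(c_1+c_2)\\
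&=ac_1(c_2-b)+bc_2(c_1-a)>0,
\end{align*}
contrary to the maximality of $f(a,b,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $T$ and $\eps$ as in Lemma~\ref{lem:forbidden}. Lemmas~\ref{lem:induction} and~\ref{lem:s} give $\ex(n,\cR)\le s(n)$, so equality holds throughout~\eqref{eq:chain}. Thus $h(n,T,\eps)=h(n)=s(n)$ for all $n$, and~\eqref{eq:rec} is the recursion~\eqref{eq:s}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The equilateral triangle is generic in the sense of the proof of Lemma~\ref{lem:forbidden}. Indeed, $z=e^{i\pi/3}$ has minimal polynomial $X^2-X+1$ and satisfies $\bar z=1-z$. So there is a ring homomorphism $\mathbb Z[z]\to\F$ sending both $z$ and $\bar z$ to $2$. For $M\in\cM$ it sends $\det M(z)$ to the non-zero residue of $\det M(2)$. This recovers the exact result of B\'ar\'any and F\"uredi~\cite{BF}, though without their explicit range $\eps<1^\circ$.

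The price of the short argument is the large constant $k$, which we have not tried to optimize. It affects only the exceptional null set and the value of $\eps(T)$. Our proof does not reprove the Tur\'an results of~\cite{BCL,BL,BLLP,LMP} for their particular forbidden families; the family in~\cite{BCL}, for instance, consists of $3$-graphs on at most $12$ vertices.

It is natural to ask for the least $k$ such that forbidding all rigid $3$-graphs on at most $k$ vertices gives Tur\'an number $s(n)$ for every $n$. The $3$-graph $C_5^-=\{123,124,135,245\}$ is rigid, and Lidick\'y, Mattes and Pfender~\cite{LMP} raise the possibility that $\ex(n,\{K_4^-,C_5^-\})=s(n)$ for all $n$. In that case $k=5$ would suffice.

\end{document}
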